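\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}
\newtheorem*{Remark}{Remark}

\title{High-frequency inference on the zeros of a latent volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A price is observed at $n$ equally spaced dates in a fixed interval. We ask whether its unobserved volatility has reached zero, and whether the Feller ratio $\phi$, which governs the behavior at zero, can be recovered. In square-root models, including those of Heston and Bates, we show that $\phi$ can be estimated consistently exactly on the event that zero is reached, although it depends on the drift of a hidden process. The estimator counts runs of returns below a threshold. It satisfies a central limit theorem with rate $n^{(1-\phi)/2}$, and this rate cannot be improved even if the volatility is observed at the sampling dates. In a nonparametric class of models, we also construct a test for the presence of a zero and prove that its separation rate for the minimum of the variance, $(\ln n)/n$, is optimal.
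\end{abstract}

\section{Introduction}

Many stochastic volatility models describe the spot variance $c$ by a square-root diffusion, $dc_t=(a-\kappa c_t)\,dt+\gamma\sqrt{c_t}\,dB_t$ \cite{Heston,Bates}. The behavior of its paths depends on the \emph{Feller ratio} $\phi=2a/\gamma^2$: they stay positive if $\phi\ge1$, and can reach zero if $\phi<1$ \cite{Feller}. The second case is common in calibrated models and matters for their simulation \cite{Andersen}, whereas much of the statistical theory assumes a positive volatility. One would thus like to learn from observed prices whether zero is reached, and what the value of $\phi$ is.

The usual estimators of $a$ need a time span tending to infinity, whether $c$ is observed \cite{BAK,BP} or hidden \cite{GJL,Gloter}. On a fixed interval, prices identify parameters of the diffusion coefficient of $c$, at rate $n^{1/4}$ \cite{Hoffmann}. The laws of the entire path of $c$ for different values of $a$ are known to become singular once zero is reached (see \cite{Overbeck}), but this concerns arbitrarily fine details of a process that is not observed. Methods based on the occupation times or the rank of the volatility \cite{LTT,JP} concern sets of times of positive measure, and the zero set has measure zero. As far as we know, both questions have remained unanswered for price data on a fixed interval.

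We answer them by looking at exceptionally \emph{small} returns. We show that the number of runs of such returns estimates the local time of $c$ at zero. From this we derive an estimator of $\phi$, a central limit theorem and a matching lower bound (Section~\ref{sec:clt}). We then give a rate-optimal nonparametric test for the presence of a zero and a feasible test for the value of $\phi$ (Section~\ref{sec:tests}). The proofs are in the Appendix.

\section{Definitions and notation}

On a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,1]},P)$, the log-price is $X=Y+J$, where
\begin{equation}\label{model}
Y_t=\int_0^t b_s\,ds+\int_0^t\sqrt{c_s}\,dW_s,\qquad
c_t=x_0+\int_0^t a_s\,ds+\int_0^t\gamma_s\sqrt{c_s}\,dB_s\ \ge0 .
\end{equation}
Here $W$ and $B$ are $(\mathcal F_t)$-Brownian motions, $x_0\ge0$ is a constant, the coefficients are progressively measurable, and $J$ is an adapted c\`adl\`ag step process with finitely many jumps. We put $\tau:=\inf\{t\in[0,1]:c_t=0\}$, with $\inf\emptyset=\infty$, and
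\[
\Omega_0:=\{\tau<1\},\qquad \Omega_+:=\{\tau=\infty\}.
\]
Each of our results uses one of the following two assumptions.

\begin{assumption}\label{A1}
There are unknown constants $a>0$, $\gamma>0$, $b\in\mathbb R$ and $\rho\in(-1,1)$ such that $\langle W,B\rangle_t=\rho t$ and
\[
\gamma_t=\gamma,\qquad a_t=a+\kappa_t\sqrt{c_t},\qquad b_t=b+\lambda_t\sqrt{c_t},
\]
where $\kappa,\lambda$ are progressively measurable and $\int_0^1(\kappa_t^2+\lambda_t^2)\,dt<\infty$ a.s.
\end{assumption}

\begin{assumption}\label{A2}
For a constant $K>0$, we have $|a_t|,|b_t|,|\gamma_t|\le K$, and the process counting the jumps of $J$ has an intensity bounded by $K$.
\end{assumption}

\ref{A1} covers the Heston and Bates models, and allows nonlinear or path-dependent mean reversion and risk premia. \ref{A2} is nonparametric and leaves the dependence between $W$ and $B$ unrestricted.

Under \ref{A1} we write $\phi:=2a/\gamma^2$ and $\nu:=1-\phi$. If $\phi<1$, the \emph{local time} of $c$ at zero,
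\begin{equation}\label{loctime}
L_t:=\lim_{\varepsilon\to0}\phi\,\varepsilon^{-\phi}\int_0^t I_{\{c_s\le\varepsilon\}}\,ds,
\end{equation}
exists a.s.\ and is continuous in $t$. Moreover $\{L_1>0\}=\Omega_0$ a.s.\ and $P(\tau=1)=0$. These facts are classical when $\kappa=0$ \cite{IM}, and extend to \ref{A1} by Lemma~\ref{ac}.

The data are the values of $X$ at the dates $t_i=ih$, $0\le i\le n$, with $h=1/n$, and we write $\Delta_iX=X_{t_i}-X_{t_{i-1}}$. From them we want to:
\begin{itemize}
\item estimate $\phi$, with the best possible rate;
\item decide whether $c$ has reached zero.
\end{itemize}

\section{Central limit theorem for a threshold estimator of the Feller ratio}\label{sec:clt}

Where $c$ is positive, returns have size $\sqrt h$. For a few steps after a zero, $c$ has size $h$, and returns have size $h$. A single return of size $h$ also occurs by chance away from the zeros, but a run of several does not. Fix $u>0$ and define, for $\delta\in\{h,2h\}$,
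\begin{equation}\label{count}
N_\delta(t):=\sum_{i\ge0:\ (i+6)\delta\le t}\ \prod_{j=1}^6
I_{\{|X_{(i+j)\delta}-X_{(i+j-1)\delta}|\le u\delta\}} .
\end{equation}
Thresholds larger than $\sqrt h$ are the standard means of isolating jumps \cite{Mancini}, and counts of small returns were used in \cite{BPR} to measure price staleness. In our setting the count measures the size of the zero set.

\begin{Proposition}\label{lln}
Assume \ref{A1} and $\phi<1$. There is a constant $\theta>0$, depending only on $(a,b,\gamma,\rho,u)$, such that, uniformly on $[0,1]$ in probability,
\[
h^\nu N_h(t)\to\theta L_t,\qquad (2h)^\nu N_{2h}(t)\to\theta L_t .
\]
Moreover, $P(\Omega_+\cap\{N_h(1)>0\})\to0$.
\end{Proposition}

Both $\theta$ and $L$ are unknown, but they cancel when the two frequencies are compared, as in the estimation of jump activity in \cite{AJ}. We set
\begin{equation}\label{est}
\hat\phi_h:=1-\log_2\frac{N_h(1)}{N_{2h}(1)},
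\end{equation}
with an arbitrary value if either count is zero. Below, $\stackrel{st}{\to}$ denotes stable convergence in law with respect to the $\sigma$-field generated by $(c,Y)$.

\begin{Theorem}\label{clt}
Assume \ref{A1} and $\phi<1$. There is a constant $\varsigma>0$, depending only on $(a,b,\gamma,\rho,u)$, such that, in $D([0,1],\mathbb R)$,
\begin{equation}\label{fclt}
Z^h_t:=h^{\nu/2}\bigl(N_h(t)-2^\nu N_{2h}(t)\bigr)\stackrel{st}{\to}\varsigma\,W'_{L_t},
\end{equation}
where $W'$ is a Brownian motion independent of $(c,Y)$. In particular, in restriction to $\Omega_0$,
\begin{equation}\label{eclt}
n^{(1-\phi)/2}(\hat\phi_h-\phi)\stackrel{st}{\to}\frac{\varsigma}{\theta\ln2}\,\frac{\xi}{\sqrt{L_1}},
\end{equation}
where $\xi$ is standard normal and independent of $(c,Y)$.
\end{Theorem}

The next result shows that neither the rate nor the restriction to $\Omega_0$ can be improved. This holds even in the smallest model and with more data. Fix $x_0,b,\gamma,\rho$, and let $Q^\phi$ be the law of $(c,Y)$ under \ref{A1} when $\kappa=\lambda=0$ and $J=0$. Let $Q^\phi_h$ be the corresponding law of $(c_{t_i},X_{t_i})_{i\le n}$.

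\begin{Theorem}\label{lower}
\leavevmode
\begin{itemize}
\item[(a)] For each compact $\Phi\subset(0,1)$ there is a constant $C$ such that the Kullback--Leibler divergence satisfies
\[
\mathrm{KL}(Q_h^{\phi+\varepsilon}\,\|\,Q_h^\phi)\le C\varepsilon^2n^{1-\phi},
\qquad \phi\in\Phi,\quad 0<\varepsilon\le1,\quad n\ge1 .
\]
\item[(b)] No estimator $\tilde\phi_h$ based on $(c_{t_i},X_{t_i})_{i\le n}$ satisfies $n^{(1-\phi)/2}(\tilde\phi_h-\phi)I_{\Omega_0}\to0$ in $Q^\phi$-probability for all $\phi$ in a nonempty open subinterval of $(0,1)$.
\item[(c)] If $x_0>0$, no estimator is consistent on $\Omega_+$ under $Q^\phi$ for two different values of $\phi>0$.
\end{itemize}
\end{Theorem}

\begin{Remark}
At $\phi=1/2$ the rate in \eqref{eclt} is $n^{1/4}$. This is the rate for the local time of a directly observed diffusion \cite{Jacod} and for the parameter of a skew Brownian motion \cite{LMT}, the closest results that we know. For $\phi<1/2$ it exceeds the rate obtained in \cite{Hoffmann} for the diffusion coefficient of a positive volatility. All our results assume exact observation of $X$. They do not cover rounding or microstructure noise, to which a threshold of order $h$ is sensitive.
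\end{Remark}

\section{Statistical tests}\label{sec:tests}

\subsection{Test for the presence of a zero}

Under \ref{A1} with $\phi<1$, Proposition~\ref{lln} shows that declaring a zero when $N_h(1)>0$ is a consistent procedure. We now drop the square-root structure and ask how small a positive minimum of $c$ can be distinguished from zero. Let $k=\lceil2\ln n\rceil$, with $n>k+1$, and
\[
\hat m_h:=\min_{0\le i\le n-k}\frac1{kh}\sum_{j=i+1}^{i+k}(\Delta_jX)^2 .
\]
A test $\psi$ is a function of the data that equals $1$ if a zero is declared and $0$ otherwise. For $v\in(0,1]$, its risk is
\[
\mathcal R_h(\psi,v):=\sup P\bigl(\psi=0,\ \tau\le1-(k+1)h\bigr)
+\sup P\Bigl(\psi=1,\ \min_{[0,1]}c\ge v\Bigr),
\]
where both suprema are over all models satisfying \ref{A2} with a given $K$.

\begin{Theorem}\label{test}
\leavevmode
\begin{itemize}
\item[(a)] There are an absolute constant $\eta>0$ and a constant $C$ depending only on $K$ such that the test $\psi_h=I_{\{\hat m_h\le\eta v\}}$ satisfies $\mathcal R_h(\psi_h,v)\le C(\ln n)/(nv)$.
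\item[(b)] If $0<v_h\le K(\ln n)/(2n)$, then $\liminf_{h\to0}\inf_\psi\mathcal R_h(\psi,v_h)\ge1$.
\end{itemize}
\end{Theorem}

The optimal separation rate is therefore $(\ln n)/n$, and it is attained without knowledge of $K$.

\subsection{Testing the value of the Feller ratio}

The variance in \eqref{eclt} is not explicit. We avoid estimating it by using the group $t$-statistic of \cite{IbM}, with groups containing equal amounts of estimated local time. Fix an integer $q\ge2$ and let
\[
\sigma_j:=\inf\{t\ge0:N_h(t)\ge jN_h(1)/q\},\qquad 0\le j\le q .
\]
For $1\le j\le q$, let $\hat\phi_{h,j}$ be given by \eqref{est} with $N_\delta(\sigma_j)-N_\delta(\sigma_{j-1})$ in place of $N_\delta(1)$. Denote the mean of these $q$ numbers by $\bar\phi_h$, and put
\[
S_h^2:=\frac1{q-1}\sum_{j=1}^q(\hat\phi_{h,j}-\bar\phi_h)^2,\qquad
T_h(\phi_0):=\frac{\sqrt q\,(\bar\phi_h-\phi_0)}{S_h}.
\]

\begin{Proposition}\label{student}
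Assume \ref{A1}, $\phi<1$ and $P(\Omega_0)>0$. Conditionally on $\Omega_0$, $T_h(\phi)$ converges in law to Student's distribution with $q-1$ degrees of freedom, and $|T_h(\phi_0)|\to\infty$ in probability for every $\phi_0\ne\phi$.
\end{Proposition}

This gives a consistent test of $\phi=\phi_0$ with exact asymptotic level, and a confidence interval whose length is of order $n^{-(1-\phi)/2}$. By Proposition~\ref{lln}, the conditioning event may be replaced by the observable event $\{N_h(1)>0\}$.

\appendix
\section*{Appendix: Technical results and proofs}
\setcounter{section}{1}
\setcounter{Theorem}{0}

We write $C$ for a constant that may change from line to line. It never depends on $h$, on time or on the starting point. $\Gamma_\alpha$ denotes a gamma variable with shape $\alpha$ and scale $1$.

Let $Q_x=Q_x^\phi$, with expectation $E_x$, be the law on $[0,\infty)$ of the pathwise unique solution of
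\begin{equation}\label{ref}
dc_t=a\,dt+\gamma\sqrt{c_t}\,dB_t,\qquad dY_t=b\,dt+\sqrt{c_t}\,dW_t,\qquad c_0=x,\quad Y_0=0,
\end{equation}
where $\langle W,B\rangle_t=\rho t$. Then $4c/\gamma^2$ is a squared Bessel process of dimension $2\phi$ (see \cite{RY}, Chapter XI). Since $c_t>0$ for almost every $t$, the pair $(c,Y)$ generates the same filtration as $(B,W)$. We use four properties of this model.
\begin{itemize}
\item[(P1)] Under $Q_x$, the process $(c_{ht}/h,Y_{ht}/h)_{t\ge0}$ has law $Q_{x/h}$.
\item[(P2)] With $\beta=\gamma^2t/2$, the variable $c_t$ has the law of $\beta\Gamma_{\phi+\Pi}$, where $\Pi$ is Poisson with mean $x/\beta$.
\item[(P3)] Given $B$, the increments of $Y$ over disjoint intervals $[s,t]$ are independent and normal, with variances $(1-\rho^2)\int_s^tc_r\,dr>0$.
\item[(P4)] For fixed $\ell$, $Q_x(\min_{[0,\ell]}c\le x/2)\le Ce^{-x/C}$.
\end{itemize}
To check (P4), let $x\ge2a\ell$. If $c$ leaves $(x/2,2x)$ by time $\ell$, its martingale part reaches $x/2$ in absolute value while its bracket is at most $2\gamma^2x\ell$. By the exponential inequality, this has probability at most $2e^{-x/(16\gamma^2\ell)}$.

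\begin{Lemma}\label{ac}
Under \ref{A1}, the law of $(c_t,Y_t)_{t\le1}$ is absolutely continuous with respect to its law under $Q_{x_0}$.
\end{Lemma}

\begin{proof}
Let $S_p=\inf\{t:\int_0^t(\kappa_s^2+\lambda_s^2)\,ds\ge p\}$. Since $|\rho|<1$, Girsanov's theorem gives a measure equivalent to $P$ under which $B_t+\gamma^{-1}\int_0^{t\wedge S_p}\kappa_s\,ds$ and $W_t+\int_0^{t\wedge S_p}\lambda_s\,ds$ are Brownian motions with correlation $\rho$. By pathwise uniqueness, $(c,Y)$ agrees up to $S_p$ with the solution of \eqref{ref} that they drive. Hence, for a $Q_{x_0}$-null set $A$ of paths on $[0,1]$, we have $P((c,Y)\in A,\ S_p>1)=0$. Now let $p\to\infty$.
\end{proof}

Let $\phi<1$, $m(dy)=y^{\phi-1}dy$ and $\pi_j(z)=e^{-z}z^j/j!$. By (P2), the transition density of $c$ with respect to $m$ is
\begin{equation}\label{kernel}
p_t(x,y)=\beta^{-\phi}\sum_{j\ge0}\pi_j(x/\beta)\,\pi_j(y/\beta)\,\frac{j!}{\Gamma(j+\phi)} .
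\end{equation}
It is symmetric, so $m$ is invariant.

\begin{Lemma}\label{ker}
For all $x,y\ge0$,
\begin{align}
E_x(1+c_t)^{-r}&\le C(1+t)^{-\phi},&& t\ge0,\ \text{for each fixed } r>\phi,\label{k1}\\
|p_t(x,y)-p_t(x,0)|&\le Ct^{-\phi}\,\frac{(1+y)^2}{t+x},&& t\ge1 .\label{k2}
\end{align}
\end{Lemma}

\begin{proof}
By (P2), the left side of \eqref{k1} is at most
\[
E(1+\beta\Gamma_\phi)^{-r}\le\min\Bigl\{1,\ \frac{\beta^{-\phi}}{\Gamma(\phi)}\int_0^\infty(1+y)^{-r}y^{\phi-1}dy\Bigr\}.
\]
For \eqref{k2}, note that $1/\Gamma(\phi)\le1$, that $j!/\Gamma(j+\phi)\le2j$ for $j\ge1$, and that
$(1+z)\pi_j(z)=\pi_j(z)+(j+1)\pi_{j+1}(z)\le j+1$. With $x'=x/\beta$ and $y'=y/\beta$, \eqref{kernel} then gives
\[
\beta^\phi|p_t(x,y)-p_t(x,0)|\le\frac{y'+\sum_{j\ge1}2j(j+1)\pi_j(y')}{1+x'}
=\frac{5y+2y^2/\beta}{\beta+x}.\qedhere
\]
\end{proof}

A \emph{local functional} is a bounded measurable function $G$ of $(c_s,Y_s-Y_0)_{0\le s\le\ell}$, for some integer $\ell$. We say that it has \emph{order} $r$ if $E_x|G|\le C(1+x)^{-r}$. If $r>\phi$, then
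\[
\mu(G):=\int E_xG\ m(dx)
\]
is finite. We write $G_t$ for $G$ evaluated on $(c_{t+s},Y_{t+s}-Y_t)_{s\le\ell}$, and $G^h_t$ for $G_t$ evaluated on the rescaled path in (P1).

\begin{Lemma}\label{loc}
Let $G$ be a local functional.
\begin{itemize}
\item[(i)] If $G$ has order $3$ and $\mu(G)=0$, then $|E_xG_t|\le C(1+t)^{-\phi}(1+t+x)^{-1}$ for all integers $t\ge0$.
\item[(ii)] If $G$ has order $r>\phi$, then, uniformly in $t\in[0,1]$ in $Q_{x_0}$-probability,
\[
h^\nu\sum_{0\le2i<t/h}G^h_{2i}\to\tfrac12\mu(G)L_t .
\]
\end{itemize}
\end{Lemma}

\begin{proof}
(i) The case $t=0$ is immediate. For $t\ge1$, the condition $\mu(G)=0$ gives
\[
E_xG_t=\int[p_t(x,y)-p_t(x,0)]\,E_yG\ m(dy).
\]
We conclude by \eqref{k2}, because $\int(1+y)^{-1}m(dy)<\infty$.

(ii) We may suppose that $G\ge0$. The sums then increase with $t$ and $L$ is continuous, so it suffices to treat a fixed $t$. The functional $H=\int_0^2I_{\{c_s\le1\}}ds$ has order $3$ by (P4), and $\mu(H)=2/\phi$. Its sum differs from $h^{-1}\int_0^tI_{\{c_s\le h\}}ds$ by at most $2$, so for $H$ the claim is \eqref{loctime}.

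Next let $G$ have order $3$, and put $\bar G=G-\mu(G)H/\mu(H)$. By \eqref{k1}, $E_x|\bar G_i|\le C(1+i)^{-\phi}$. Conditioning at the end of the window of $\bar G_i$ and using (i), or using boundedness when the windows overlap, we get
\[
|E_x\bar G_i\bar G_{i+j}|\le C(1+i)^{-\phi}(1+j)^{-1-\phi},\qquad i,j\ge0 .
\]
This is uniform in $x$. By (P1), the sum of the $\bar G^h_{2i}$ therefore has second moment at most $Ch^{-\nu}$, and the claim for $G$ follows from that for $H$.

In general, $GI_{\{c_0\le R\}}$ has order $3$. Take $r'\in(\phi,r)$. By \eqref{k1}, the normalized sum for $GI_{\{c_0>R\}}$ has expectation at most $CR^{r'-r}$. It remains to let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lln}]
Each jump of $J$ changes at most six terms of \eqref{count}. By Lemma~\ref{ac}, it thus suffices to prove the two limits for $X=Y$ under $Q_{x_0}$. Put
\[
F:=\prod_{j=1}^6I_{\{|Y_j-Y_{j-1}|\le u\}},\qquad
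\tilde F:=\prod_{j=1}^6I_{\{|Y_{2j}-Y_{2j-2}|\le2u\}} .
\]
On $\{\min_{[0,12]}c>x/2\}$, (P3) shows that each of the six events has conditional probability at most $Cx^{-1/2}$. Together with (P4), this shows that $F$, $F_1$ and $\tilde F$ have order $3$. By (P3), $\theta:=\mu(F)$ is positive. Invariance of $m$ gives $\mu(F_1)=\theta$. By (P1), $E_x\tilde F=E_{x/2}F$, so $\mu(\tilde F)=2^\phi\theta$. Up to terms bounded by a constant,
\begin{equation}\label{sums}
N_h(t)=\sum_{0\le2i<t/h}(F+F_1)^h_{2i},\qquad
N_{2h}(t)=\sum_{0\le2i<t/h}\tilde F^h_{2i}.
\end{equation}
Both limits now follow from Lemma~\ref{loc}(ii).

On $\Omega_+$, (P3) bounds the conditional expectation of $N_h(1)$ given $B$ by $Ch^2(\min_{[0,1]}c)^{-3}$, which tends to zero. This proves the last claim for $X=Y$ under $Q_{x_0}$, and hence under $P$. Finally, a.s.\ for small $h$, every increment containing a jump of $J$ exceeds $uh$ in absolute value, so the jumps can only decrease the count.
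\end{proof}

\begin{proof}[Proof of Theorem~\ref{clt}]
Stable convergence is preserved by an absolutely continuous change of measure. We may therefore again take $X=Y$ and work under $Q_{x_0}$. Let
\[
\zeta:=F+F_1-2^\nu\tilde F .
\]
This functional has window $[0,12]$ and order $3$, and $\mu(\zeta)=2\theta-2^{\nu+\phi}\theta=0$. By Lemma~\ref{loc}(i), the series $g(x):=\sum_{j\ge0}E_x\zeta_{2j}$ converges uniformly and
\begin{equation}\label{g}
|g(x)|\le C\sum_{j\ge1}\frac{j^{-\phi}}{j+x}\le C(1+x)^{-\phi}.
\end{equation}

We use a martingale approximation in the manner of \cite{Gordin}. Let $\mathcal G_i=\sigma(c_s,Y_s:s\le2i)$ and
\[
M_i:=\sum_{j\ge0}E_x[\zeta_{2j}\mid\mathcal G_i]=\sum_{j<i}E_x[\zeta_{2j}\mid\mathcal G_i]+g(c_{2i}),
\qquad D_i:=M_{i+1}-M_i .
\]
By the Markov property, these are functions of the path that do not depend on $x$, and $M$ is a martingale. Since $\zeta_{2j}$ is $\mathcal G_i$-measurable for $j\le i-6$,
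\begin{equation}\label{cob}
\Bigl|M_i-\sum_{j<i}\zeta_{2j}\Bigr|\le C,\qquad |D_i|\le C .
\end{equation}
For the same reason, $E_x[D_i^2\mid\mathcal G_i]=V_{2i-12}$ for $i\ge6$, where $V:=E_x[D_6^2\mid\mathcal G_6]$ is a local functional. Put $\Xi=\sum_{j\le6}\zeta_{2j}+g(c_{14})$. Then $D_6=E_x[\Xi\mid\mathcal G_7]-E_x[\Xi\mid\mathcal G_6]$, so (P4) and \eqref{g} give
\[
E_xV\le E_x\Xi^2\le C(1+x)^{-2\phi}.
\]
Thus $V$ has order $2\phi>\phi$. We define $\varsigma^2:=\mu(V)/2$.

Suppose that $\varsigma=0$. Since $c_t$ has a density for $t>0$, we would have $D_i=0$ a.s.\ for $i\ge7$. By \eqref{cob}, the partial sums of the $\zeta_{2j}$ would then be a.s.\ bounded by a constant. But by (P3), for every $p$, there is a positive probability that the first $2p+12$ unit increments of $Y$ all lie in $[-u,u]$. In that case $\zeta_{2j}=2-2^\nu>0$ for all $j\le p$. This contradiction shows that $\varsigma>0$.

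We now apply the following case of \cite{JS}, Theorem IX.7.28. In a Brownian filtration, consider martingale differences on regular grids with mesh tending to zero, bounded by constants tending to zero. Suppose that, for each $t$, the sum up to time $t$ of their conditional variances converges in probability to $A_t$, where $A$ is continuous. Suppose also that the sum of their conditional covariances with the Brownian increments tends to zero in probability. Then their partial sums converge stably, as processes, to $W'_{A_t}$, with $W'$ an independent Brownian motion.

We take the differences $h^{\nu/2}D_i^h$ on the grid of mesh $2h$, where $D_i^h$ is $D_i$ evaluated on the rescaled path. They are bounded by $Ch^{\nu/2}$, and the first six may be ignored. Lemma~\ref{loc}(ii), applied to $V$, gives $A_t=\varsigma^2L_t$. The conditional covariance of the $i$th difference with the increment of $B$ or $W$ is at most $h^{\nu/2}(2hV^h_{2i-12})^{1/2}$ in absolute value. By Jensen's inequality and \eqref{k1} with $r=4\phi/3$,
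\[
E_xV_t^{1/2}\le CE_x(1+c_t)^{-\phi}\le C(1+t)^{-3\phi/4}.
\]
The sum of these bounds thus has expectation at most $Ch^{(1+\nu)/2}h^{-1+3\phi/4}=Ch^{\phi/4}$. The theorem applies, and \eqref{sums} and \eqref{cob} yield \eqref{fclt}.

Finally, with probability tending to one on $\Omega_0$,
\begin{equation}\label{delta}
\hat\phi_h-\phi=-\log_2\Bigl(1+\frac{h^{\nu/2}Z_1^h}{(2h)^\nu N_{2h}(1)}\Bigr).
\end{equation}
The denominator tends to $\theta L_1>0$, which gives \eqref{eclt}.
\end{proof}

For the lower bound, Girsanov's theorem cannot be used on a step during which $c$ vanishes. We replace it by the following estimate. Let $\mathcal K_t(x)$ be the divergence of the law of $(c_t,Y_t)$ under $Q_x^{\phi+\varepsilon}$ from its law under $Q_x^\phi$.

\begin{Lemma}\label{onestep}
For each compact $\Phi\subset(0,1)$, we have $\mathcal K_1(x)\le C\varepsilon^2/(1+x)$ for all $x\ge0$, $\phi\in\Phi$ and $0<\varepsilon\le1$.
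\end{Lemma}

\begin{proof}
We use the chain rule for KL and the fact that KL does not increase under a Markov kernel.

\emph{Step 1.} Let $U_\phi=\sum_{j\ge1}j^{-2}\Gamma_\phi^{(j)}$, with independent terms. We show that
\begin{equation}\label{U}
\mathrm{KL}(U_{\phi+\varepsilon}\,\|\,U_\phi)\le C\varepsilon^2,\qquad E[1/U_{\phi+\varepsilon}]\le C .
\end{equation}
Choose an integer $p$ with $p\phi\ge6$ on $\Phi$, and let
\[
A_\alpha=\sum_{j\le p}j^{-2}\Gamma_\alpha^{(j)},\qquad Z=p^2\sum_{j>p}j^{-2}\Gamma_\varepsilon^{(j)} .
\]
Gamma laws are self-decomposable, so $p^{-2}\Gamma_{\phi/2}$ is a convolution factor of $j^{-2}\Gamma_{\phi/2}$ for $j\le p$. Hence $p^{-2}\Gamma_3$ is a factor of $A_{\phi/2}$. We can therefore write, with independent summands and the same $R\ge0$,
\[
U_\phi\stackrel{d}{=}A_{\phi/2}+p^{-2}\Gamma_3+R,\qquad
U_{\phi+\varepsilon}\stackrel{d}{=}A_{\phi/2+\varepsilon}+p^{-2}(\Gamma_3+Z)+R .
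\]
This gives the second bound in \eqref{U}. For the first, the inequality $\mathrm{KL}(\Gamma_{\alpha+\varepsilon}\|\Gamma_\alpha)\le\varepsilon^2(\ln\Gamma)''(\alpha)/2$ shows that the terms $A$ contribute at most $C\varepsilon^2$. The ratio of the density of $\Gamma_3+Z$ to that of $\Gamma_3$ is $f(y)=E[(1-Z/y)_+^2e^Z]$, so
\[
1-\frac{2EZ}{y}\le f(y)\le Ee^Z=\prod_{j>p}(1-p^2/j^2)^{-\varepsilon}\le1+C\varepsilon .
\]
Since $EZ\le C\varepsilon$ and $E\Gamma_3^{-2}<\infty$, the remaining divergence is at most $E(f(\Gamma_3)-1)^2\le C\varepsilon^2$. This proves \eqref{U}.

\emph{Step 2.} We show that $\mathcal K_t(x)\le C\varepsilon^2$ for all $x$ and $t$. By (P1), we may take $t=1$. Put $\mathcal I=\int_0^1c_s\,ds$. The formula for squared Bessel bridges (\cite{PY}; \cite{RY}, Section XI.3) states that
\[
E_0[e^{-z\mathcal I}\mid c_1=y]=\Bigl(\frac w{\sinh w}\Bigr)^{\phi}
\exp\Bigl\{\frac{2y}{\gamma^2}(1-w\coth w)\Bigr\},\qquad w=\gamma\sqrt{z/2}.
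\]
By the product formula for $\sinh$, the first factor is the Laplace transform of $\gamma^2U_\phi/(2\pi^2)$. The second does not depend on $\phi$, and is itself a Laplace transform, as we see by letting $\phi\to0$. Also, $c_1$ has the law of $\gamma^2\Gamma_\phi/2$ when $x=0$. By \eqref{U}, the divergence between the two laws of $(c_1,\mathcal I)$ is thus at most $C\varepsilon^2$ when $x=0$, and the mean of $1/\mathcal I$ under $Q_0^{\phi+\varepsilon}$ is at most $C$.

By additivity (\cite{RY}, Theorem XI.1.2), starting from $x$ instead of $0$ adds to $c$ an independent nonnegative process whose law does not depend on $\phi$. Both bounds therefore hold for all $x$. Given $(c_1,\mathcal I)$, the variable $Y_1$ is normal with mean $b+\rho(c_1-x-\phi\gamma^2/2)/\gamma$ and variance $(1-\rho^2)\mathcal I$. Its conditional divergence is $\rho^2\gamma^2\varepsilon^2/[8(1-\rho^2)\mathcal I]$, whose mean is at most $C\varepsilon^2$.

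\emph{Step 3.} Let $x\ge1$ and $S=\inf\{t:c_t\le x/2\}\wedge1$. The two drifts of $c$ differ by $\varepsilon\gamma^2/2$. By Girsanov's theorem, the divergence between the laws of $(c,Y)$ stopped at $S$ is at most $\varepsilon^2\gamma^2/[4(1-\rho^2)x]$. The strong Markov property, Step 2 and (P4) now give
\[
\mathcal K_1(x)\le C\varepsilon^2/x+C\varepsilon^2\,Q_x^{\phi+\varepsilon}(S<1)\le C\varepsilon^2/x .
\]
For $x<1$, Step 2 suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
(a) By the chain rule and (P1), the divergence is the $Q^{\phi+\varepsilon}$-expectation of $\sum_{i<n}\mathcal K_1(c_{t_i}/h)$. By (P2), $c_{t_i}/h$ stochastically dominates $\gamma^2i\,\Gamma_\phi/2$. Lemma~\ref{onestep} and the proof of \eqref{k1} with $r=1$ give the bound $C\varepsilon^2\sum_{i<n}(1+i)^{-\phi}\le C\varepsilon^2n^{1-\phi}$.

(b) Suppose that such an estimator exists on an open interval $\Phi'$, and let $\Phi\subset\Phi'$ be a compact interval of positive length. For $\delta\in(0,1)$, put $\varepsilon_h(\phi)=\delta h^{(1-\phi)/2}$ and $\phi_h=\phi+\varepsilon_h(\phi)$. Let $A_h=\{\min_ic_{t_i}\le h^{1/4}\}$. The paths of $c$ are H\"older continuous of every order below $1/2$, so $I_{A_h}\to I_{\Omega_0}$ a.s. Consequently, for every $\phi\in\Phi'$,
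\[
e_h(\phi):=Q^\phi\bigl(A_h,\ |\tilde\phi_h-\phi|>\varepsilon_h(\phi)/4\bigr)\to0 .
\]
For small $h$ we have $\varepsilon_h(\phi_h)\le2\varepsilon_h(\phi)$ on $\Phi$. The estimator then cannot be both within $\varepsilon_h(\phi)/4$ of $\phi$ and within $\varepsilon_h(\phi_h)/4$ of $\phi_h$. By (a) and Pinsker's inequality,
\[
Q^\phi(A_h)\le e_h(\phi)+e_h(\phi_h)+C\delta,\qquad \phi\in\Phi .
\]
The map $\phi\mapsto\phi_h$ has derivative at least $1$ and sends $\Phi$ into $\Phi'$ for small $h$. Integrating over $\Phi$ and using dominated convergence, we obtain $\int_\Phi Q^\phi(\Omega_0)\,d\phi\le C\delta$. Here $\delta$ is arbitrary, whereas $Q^\phi(\Omega_0)>0$ for $\phi<1$. This is a contradiction.

(c) By Girsanov's theorem, the laws $Q^\phi$ are equivalent in restriction to $\{\min_{[0,1]}c>\varepsilon\}$ for each $\varepsilon>0$. They are therefore equivalent in restriction to $\Omega_+$, which has positive probability. A limit in probability on $\Omega_+$ is thus the same under all of them.
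\end{proof}

\begin{proof}[Proof of Theorem~\ref{test}]
In this proof, constants depend only on $K$. The martingale part of $c$ is bounded below, so it is a supermartingale. For any stopping time $S$, this gives
\begin{equation}\label{growth}
E[c_{S+s}\mid\mathcal F_S]\le c_S+Ks\qquad\text{on }\{S+s\le1\}.
\end{equation}

(a) We first bound the probability of declaring a zero wrongly. Let $t=t_{j-1}$ and suppose that $c_t\ge v\ge h$. For $s\in[t,t+h]$, \eqref{growth} gives
\[
E[(\sqrt{c_s}-\sqrt{c_t})^2\mid\mathcal F_t]\le\frac{E[(c_s-c_t)^2\mid\mathcal F_t]}{c_t}
\le\frac{2K^2h^2+2K^2h(c_t+Kh)}{c_t}\le Ch .
\]
Hence $R_j:=\Delta_jY-\sqrt{c_t}\,\Delta_jW$ satisfies $E[R_j^2\mid\mathcal F_t]\le Ch^2$. Set $\alpha=(2e)^{-2}$, $w=\alpha/4$, $\eta=w^2/2$ and
\[
A_j:=\{c_{t_{j-1}}\ge v,\ |\Delta_jX|\le w\sqrt{vh}\}.
\]
On $A_j$, either $|\Delta_jW|\le2w\sqrt h$, or $|R_j|>w\sqrt{vh}$, or $J$ jumps in $(t_{j-1},t_j]$. Therefore
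\[
P(A_j\mid\mathcal F_{t_{j-1}})\le2w+\frac{Ch}{w^2v}+Kh\le\alpha,
\]
provided that $C_0h\le v\le1$ for a large constant $C_0$. We may assume this, since otherwise the asserted bound is trivial.

If $\min c\ge v$ and $\hat m_h\le\eta v$, then at least $k/2$ of the events $A_j$ occur in some window of $k$ consecutive indices. A union bound over windows and subsets, with successive conditioning, bounds the probability of this by $n2^k\alpha^{k/2}=ne^{-k}\le1/n$.

We next bound the probability of missing a zero. Let $A=\{\tau\le1-(k+1)h\}$, which belongs to $\mathcal F_\tau$. On $A$, let $t_i$ be the first grid point at or after $\tau$. It is a stopping time, and $t_{i+k}\le\tau+(k+1)h\le1$. By the It\^o isometry and \eqref{growth} at $\tau$,
\[
E\Bigl[I_A\sum_{j=i+1}^{i+k}(\Delta_jY)^2\Bigr]\le2kK^2h^2+2\int_0^{(k+1)h}Ks\,ds\le Ck^2h^2 .
\]
The probability that $J$ jumps in this window is at most $K(k+1)h$. Markov's inequality gives $P(A,\ \hat m_h>\eta v)\le Ckh/v$, which proves (a).

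(b) We use the mixture method \cite{IS}, with $b_t=\gamma_t=0$ and $J=0$. Let $\ell=\lceil v_h/(Kh)\rceil\le\frac12\ln n+1$ and $p=\lfloor n/(4\ell)\rfloor$. Let $P_0$ be the law of the data when $c\equiv v_h$. For $1\le j\le p$, let $P_j$ be their law when
\[
c_t=v_h\min\Bigl\{1,\ \frac{|t-(2j-1)\ell h|}{\ell h}\Bigr\}.
\]
All these models satisfy \ref{A2}, and $\tau\le1/2$ when $j\ge1$.

The likelihood ratios $\Lambda_j=dP_j/dP_0$ depend on disjoint blocks of increments, so they are independent under $P_0$. Within a block, the ratios of the variances are $\vartheta_i=(i-\frac12)/\ell$, $1\le i\le\ell$, each occurring twice. Hence
\[
E_{P_0}\Lambda_j^2=\prod_{i=1}^\ell\frac1{\vartheta_i(2-\vartheta_i)}
\le\frac{(2\ell)^\ell}{\ell!}\le(2e)^\ell\le2e\,n^{0.85}.
\]
The $\chi^2$-divergence of $p^{-1}\sum_{j\ge1}P_j$ from $P_0$ is thus at most $2e\,n^{0.85}/p$, which tends to zero. So does their total variation distance, and (b) follows.
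\end{proof}

\begin{proof}[Proof of Proposition~\ref{student}]
By Proposition~\ref{lln} and Theorem~\ref{clt},
\[
\bigl(Z^h,\ h^\nu N_h,\ (2h)^\nu N_{2h},\ I_{\Omega_0}\bigr)\to
\bigl(\varsigma W'_L,\ \theta L,\ \theta L,\ I_{\{L_1>0\}}\bigr)
\]
in law. The limiting processes are continuous. By Skorokhod's representation, we may therefore suppose that the convergence is almost sure and uniform.

The jumps of $N_h$ have size one, so $L_{\sigma_j}\to jL_1/q$, and hence $Z^h_{\sigma_j}\to\varsigma W'_{jL_1/q}$. Applying \eqref{delta} to each group, we obtain on $\{L_1>0\}$
\[
h^{-\nu/2}(\hat\phi_{h,j}-\phi)\to-\frac{q\varsigma}{\theta L_1\ln2}\bigl(W'_{jL_1/q}-W'_{(j-1)L_1/q}\bigr),\qquad 1\le j\le q .
\]
Given $L_1$, these limits are independent centered normal variables with the same positive variance. Their $t$-statistic has Student's law with $q-1$ degrees of freedom, which proves the first claim. The second follows from $\bar\phi_h\to\phi$ and $S_h\to0$.
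\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} A\"it-Sahalia, Y. and Jacod, J. (2009). Estimating the degree of activity of jumps in high frequency data. \emph{Ann. Statist.} \textbf{37} 2202--2244.

\bibitem{Andersen} Andersen, L. (2008). Simple and efficient simulation of the Heston stochastic volatility model. \emph{J. Comput. Finance} \textbf{11}(3) 1--42.

\bibitem{BPR} Bandi, F.M., Pirino, D. and Ren\`o, R. (2017). EXcess Idle Time. \emph{Econometrica} \textbf{85} 1793--1846.

\bibitem{BP} Barczy, M. and Pap, G. (2016). Asymptotic properties of maximum-likelihood estimators for Heston models based on continuous time observations. \emph{Statistics} \textbf{50} 389--417.

\bibitem{Bates} Bates, D.S. (1996). Jumps and stochastic volatility: Exchange rate processes implicit in Deutsche Mark options. \emph{Rev. Financ. Stud.} \textbf{9} 69--107.

\bibitem{BAK} Ben Alaya, M. and Kebaier, A. (2012). Parameter estimation for the square-root diffusions: Ergodic and nonergodic cases. \emph{Stoch. Models} \textbf{28} 609--634.

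\bibitem{Feller} Feller, W. (1951). Two singular diffusion problems. \emph{Ann. of Math.} \textbf{54} 173--182.

\bibitem{GJL} Genon-Catalot, V., Jeantheau, T. and Lar\'edo, C. (1999). Parameter estimation for discretely observed stochastic volatility models. \emph{Bernoulli} \textbf{5} 855--872.

\bibitem{Gloter} Gloter, A. (2007). Efficient estimation of drift parameters in stochastic volatility models. \emph{Finance Stoch.} \textbf{11} 495--519.

\bibitem{Gordin} Gordin, M.I. (1969). The central limit theorem for stationary processes. \emph{Soviet Math. Dokl.} \textbf{10} 1174--1176.

\bibitem{Heston} Heston, S.L. (1993). A closed-form solution for options with stochastic volatility with applications to bond and currency options. \emph{Rev. Financ. Stud.} \textbf{6} 327--343.

\bibitem{Hoffmann} Hoffmann, M. (2002). Rate of convergence for parametric estimation in a stochastic volatility model. \emph{Stochastic Process. Appl.} \textbf{97} 147--170.

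\bibitem{IbM} Ibragimov, R. and M\"uller, U.K. (2010). $t$-statistic based correlation and heterogeneity robust inference. \emph{J. Bus. Econom. Statist.} \textbf{28} 453--468.

\bibitem{IS} Ingster, Yu.I. and Suslina, I.A. (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. New York: Springer.

\bibitem{IM} It\^o, K. and McKean, H.P. (1965). \emph{Diffusion Processes and Their Sample Paths}. Berlin: Springer.

\bibitem{Jacod} Jacod, J. (1998). Rates of convergence to the local time of a diffusion. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{34} 505--544.

\bibitem{JP} Jacod, J. and Podolskij, M. (2013). A test for the rank of the volatility process: The random perturbation approach. \emph{Ann. Statist.} \textbf{41} 2391--2427.

\bibitem{JS} Jacod, J. and Shiryaev, A.N. (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Berlin: Springer.

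\bibitem{LMT} Lejay, A., Mordecki, E. and Torres, S. (2014). Is a Brownian motion skew? \emph{Scand. J. Stat.} \textbf{41} 346--364.

\bibitem{LTT} Li, J., Todorov, V. and Tauchen, G. (2013). Volatility occupation times. \emph{Ann. Statist.} \textbf{41} 1865--1891.

\bibitem{Mancini} Mancini, C. (2009). Non-parametric threshold estimation for models with stochastic diffusion coefficient and jumps. \emph{Scand. J. Stat.} \textbf{36} 270--296.

\bibitem{Overbeck} Overbeck, L. (1998). Estimation for continuous branching processes. \emph{Scand. J. Stat.} \textbf{25} 111--126.

\bibitem{PY} Pitman, J. and Yor, M. (1982). A decomposition of Bessel bridges. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{59} 425--457.

\bibitem{RY} Revuz, D. and Yor, M. (1999). \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Berlin: Springer.

\end{thebibliography}
\end{document}
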